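\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The trace criterion for equidistribution on $\SL(2)$]
{A short proof of the trace criterion for equidistribution of word maps on $\SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandman and Kunyavski\u\i\ proved that a word in two letters is
equidistributed on the groups $\SL(2,q)$ exactly when its trace
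polynomial is almost noncomposite. We give a short proof, in which both
implications come from one formula for the distance to the uniform
distribution. The only nonelementary ingredient is the upper half of the
Lang--Weil estimate for a single hypersurface. We also show how to
replace it by linear algebra and B\'ezout's theorem for plane curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring problem in arithmetic geometry is to decide, from the
algebra of a polynomial map, whether its values over a large finite
field are evenly spread. Word maps give a natural supply of examples.
By a theorem of Borel \cite{Bo}, a nontrivial word defines a dominant
map on every connected semisimple group. Even distribution is a finer
property, and it fails already for $x^2$. It was established by Garion
and Shalev \cite{GS} for the commutator on finite simple groups, and
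studied by Bandman and Garion \cite{BG} for $x^ay^b$ on $\SL(2,q)$.

For arbitrary words in two letters on $\SL(2,q)$, Bandman and
Kunyavski\u\i\ \cite{BK} found a criterion in terms of the trace
polynomial. Their proof counts points on its level surfaces one at a
time. It rests on the following results:
\begin{itemize}
\item the generalized Stein--Lorenzini inequality, which bounds the
number of reducible level surfaces (Najib \cite{Na});
\item the invariance of compositeness under separable field extensions
(Arzhantsev and Petravchuk \cite{AP});
\item a two-sided Lang--Weil estimate (Ghorpade and Lachaud \cite{GL});
\item bounds for the fibres of $(x,y)\mapsto(\tr x,\tr xy,\tr y)$,
including the degenerate ones (Bandman and Garion \cite{BG});
\item a bound for value sets of polynomials (Wan \cite{Wa}).
\end{itemize}
Later, Larsen, Shalev and Tiep \cite[Theorem~2, Proposition~2.1]{LST}
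characterized equidistribution in bounded rank by geometric
irreducibility of the generic fibre; see also Breuillard and Glazer
\cite{BrG}. Their argument uses constructibility of the locus of
irreducible fibres, the Chebotarev theorem, and the Lang--Weil estimate
in families. To recover the trace criterion from it, one must still
relate the generic fibre to the trace polynomial.

Our proof does not examine individual level surfaces. As in \cite{LST},
we measure distances in the $\ell^1$-norm. Since the total mass is known,
one-sided estimates then suffice, and degenerate fibres can be ignored.
For a noncomposite polynomial $Q$, we show directly that $Q(X)-Q(Y)$ is
absolutely irreducible. An upper bound for the number of zeros of this
one polynomial controls the variance of the values of $Q$. The first two
items above are thus not needed, the third shrinks to one upper bound,
and what we need of the last two takes a paragraph each.

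Several ingredients are borrowed. Passing to the trace polynomial
through diagram \eqref{diagram} is the idea of \cite{BK}. Counting
coincidences $Q(X)=Q(Y)$ is an old device in the study of value sets;
see Uchiyama \cite{Uc}. Lemma~\ref{irred} belongs to the classical theory
of polynomials with separated variables (Davenport and Schinzel
\cite{DS}, Fried and MacRae \cite{FM}), and its proof resembles the usual
proof of L\"uroth's theorem. Lemma~\ref{wan} is Wan's bound, proved by a
form of Turnwald's argument \cite{Tu}. What we offer is the shorter route
through these facts.

The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}. A reader who accepts the Lang--Weil estimate
can stop there. Section~\ref{sec:upper} gives an elementary proof of the
one case of it that we use.

\section{Main results}\label{sec:results}

We first recall the notions of \cite{GS} and \cite{BK}. Throughout, $p$
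is a prime and $q$ is a power of $p$. Put $G_q=\SL(2,q)$, and for
$w\in F_2$ let $P_{w,q}\colon G_q^2\to G_q$ be the word map.

\begin{definition}\label{def:equi}
A map $\phi\colon A\to B$ of nonempty finite sets is
\emph{$\eps$-equidistributed} if
\[
\Bigl|\#\phi^{-1}(b)-\frac{\#A}{\#B}\Bigr|<\eps\,\frac{\#A}{\#B}
\]
for more than $(1-\eps)\#B$ elements $b\in B$. The word $w$ is
\emph{$p$-equidistributed} if $P_{w,q}$ is $\eps(q)$-equidistributed for
all large powers $q$ of $p$, where $\eps(q)\to0$ as $q\to\infty$. It is
\emph{equidistributed} if this holds for every $p$ with a single
function $\eps$.
\end{definition}

The \emph{trace polynomial} of $w$ is the polynomial $f_w\in\BZ[s,u,t]$
such that
\[
\tr w(x,y)=f_w(\tr x,\tr xy,\tr y)
\]
for $x,y\in\SL_2$ over every commutative ring; see \cite{Ho}.

\begin{definition}\label{def:comp}
A polynomial over $\BF_p$ is \emph{composite} if it equals $h\circ Q$,
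where $Q$ is a nonconstant polynomial over $\BF_p$ and $h\in\BF_p[z]$
has degree at least $2$. An integer polynomial $f$ is
\begin{itemize}
\item \emph{$p$-noncomposite} if $f\bmod p$ is not composite;
\item \emph{$p$-special} if $f\bmod p$ has such a decomposition in which
$Q$ is noncomposite and $h$ permutes every finite extension of $\BF_p$;
\item \emph{almost noncomposite} if one of these two conditions holds
for each $p$.
\end{itemize}
\end{definition}

The following two theorems are the main results of \cite{BK}.

\begin{theorem}\label{p-equi}
A word $1\ne w\in F_2$ is $p$-equidistributed if and only if $f_w$ is
$p$-noncomposite or $p$-special.
\end{theorem}

\begin{theorem}\label{equi}
A word $1\ne w\in F_2$ is equidistributed if and only if $f_w$ is almost
noncomposite.
\end{theorem}

\begin{remark}
We have made two conventions of \cite{BK} explicit. The trivial word must
be excluded, since its trace polynomial is constant. In the definition
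of $p$-special, $Q$ must be noncomposite, as it is in
\cite[Section~3, Step~2]{BK}. Otherwise $x^{2p}$, whose trace polynomial
is $(s^2-2)^p$ modulo $p$, would be a counterexample to
Theorem~\ref{p-equi} for odd $p$.
\end{remark}

For $\phi\colon A\to B$, put $\mu_\phi(b)=\#\phi^{-1}(b)/\#A$ and
\begin{equation}\label{delta}
\delta(\phi)=\frac12\sum_{b\in B}\Bigl|\frac1{\#B}-\mu_\phi(b)\Bigr|
=\sum_{b\in B}\Bigl(\frac1{\#B}-\mu_\phi(b)\Bigr)_{+},
\end{equation}
where $r_+=\max(r,0)$. The two expressions agree because $\mu_\phi$ has
total mass $1$. Both theorems will follow from one formula.

\begin{prop}\label{formula}
Suppose that $f_w\bmod p=h\circ Q$, where $h\in\BF_p[z]$ and
$Q\in\BF_p[s,u,t]$ are nonconstant and $Q$ is noncomposite. Then
\[
\delta(P_{w,q})=1-\frac{\#h(\BF_q)}{q}+O(q^{-1/4}),
\]
with an implied constant depending only on $\deg f_w$.
\end{prop}

\section{Proofs}\label{sec:proofs}

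We use three immediate properties of $\delta$.
\begin{itemize}
\item[(D1)] $|\delta(\psi\circ\phi)-\delta(\psi)|\le\delta(\phi)$,
because summing over the fibres of $\psi$ does not increase
$\ell^1$-distances.
\item[(D2)] If all but at most $\eps\#B$ fibres of $\phi$ have at least
$(1-\eps)\#A/\#B$ elements, then $\delta(\phi)\le2\eps$, by the second
expression in \eqref{delta}. This applies in particular when $\phi$ is
$\eps$-equidistributed.
\item[(D3)] If $2\delta(\phi)<\eps^2$, then $\phi$ is
$\eps$-equidistributed, by Markov's inequality.
\end{itemize}
For a polynomial over $\BF_q$ in $m$ variables, $\delta$ refers to the
induced map $\BF_q^m\to\BF_q$, and $N$ denotes the number of zeros in
$\BF_q^m$. The Lang--Weil theorem \cite{LW} gives, for an absolutely
irreducible $F\in\BF_q[Z_1,\dots,Z_n]$,
\begin{equation}\label{LW}
N(F)\le q^{n-1}+O(q^{n-3/2}),
\end{equation}
with an implied constant depending only on $n$ and $\deg F$.

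\medskip
\noindent{\bf Step 1. From the word to its trace polynomial.}
Put $P=P_{w,q}$ and $\pi(x,y)=(\tr x,\tr xy,\tr y)$, so that the
following square commutes:
\begin{equation}\label{diagram}
\begin{CD}
G_q^2 @>P>> G_q\\
@V\pi VV @VV\tr V\\
\BF_q^3 @>f_w>> \BF_q .
\end{CD}
\end{equation}

\begin{lemma}\label{reduce}
$\delta(P)=\delta(f_w)+O(1/q)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Solving $bc=a(z-a)-1$ shows that $G_q$ has $q^2+O(q)$ elements of any
given trace $z$. Thus $\mu_{\tr}(z)=1/q+O(1/q^2)$. For $z\ne\pm2$, these
elements are conjugate under $\GL(2,q)$, so $\mu_P$ is constant on them.
Their contribution to the last sum in \eqref{delta} is therefore
$(\mu_{\tr}(z)-\mu_{\tr\circ P}(z))_+$. The traces $\pm2$ contribute
$O(1/q)$. Hence
\begin{equation}\label{class}
\delta(P)=\delta(\tr\circ P)+O(1/q).
\end{equation}
By \eqref{diagram} and (D1), it remains to show that
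$\delta(\pi)=O(1/q)$.

Fix $x\in G_q$ of trace $s\ne\pm2$. The determinant is a nondegenerate
quadratic form on $M_2(\BF_q)$, with polar form
$\tr y\tr y'-\tr yy'$. The plane $E$ spanned by $1$ and $x$ has Gram
determinant $4-s^2\ne0$. So $M_2(\BF_q)=E\oplus E^\perp$, and both
planes are nondegenerate. Write $y=y_1+y_2$ accordingly. The map
$y\mapsto(\tr xy,\tr y)$ has kernel $E^\perp$, so prescribing its value
$(u,t)$ means prescribing $y_1$. The condition $\det y=1$ becomes
\[
\det y_2=1-\det y_1 .
\]
A nondegenerate binary quadratic form over $\BF_q$ is equivalent to
$\xi\eta$ or to the norm form of $\BF_{q^2}$, so it takes each nonzero
value $q\pm1$ times. Thus all but at most $q+1$ pairs $(u,t)$ come from
at least $q-1$ elements $y\in G_q$. By conjugacy, the exceptional pairs
depend only on $s$. So all but $O(q^2)$ fibres of $\pi$ have at least
$q^3-O(q^2)$ elements, and (D2) applies.
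\end{proof}

\noindent{\bf Step 2. Noncomposite polynomials.}
Let $X$, $Y$, $Z$ be $m$-tuples of variables.

\begin{lemma}\label{irred}
If $Q\in\BF_p[X]$ is nonconstant and noncomposite, then $Q(X)-Q(Y)$ is
absolutely irreducible.
\end{lemma}

\begin{proof}
As $Q$ is not a $p$th power, we may assume that
$\partial_1Q=\partial Q/\partial X_1\ne0$. Write
$Q(X)-Q(Y)=\Phi\Psi$, where $\Phi\in\BF_p[X,Y]$ is irreducible and
$\Phi(Y,Y)=0$. Then $\Phi$ involves both $X$ and $Y$, and
differentiation gives
\begin{equation}\label{simple}
(\partial_1\Phi)(Y,Y)\,\Psi(Y,Y)=(\partial_1Q)(Y)\ne0 .
\end{equation}

View $\Phi$ as a polynomial in $X$ with coefficients in $\BF_p[Y]$. Its
lexicographically leading coefficient divides that of $Q(X)-Q(Y)$, so we
may take it to be $1$. By Gauss's lemma, $\Phi$ is irreducible over
$K=\BF_p(Y)$. Its irreducible factors over $\overline K$ are conjugate
over $K$, so all of them vanish at the $K$-point $X=Y$. By
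\eqref{simple} this zero is simple, so there is just one factor. Thus
$\Phi$ is absolutely irreducible over $K$. Being monic, it has no
nonconstant factor in $Y$ alone, and so it is also irreducible in
$\overline{\BF}_p[X,Y]$. It remains to prove that $\Psi$ is constant.

Let $a,b$ be the images of $X,Y$ in the fraction field $L$ of
$\BF_p[X,Y]/(\Phi)$. Each of the tuples $a$, $b$ is algebraically
independent, because $\Phi$ involves both $X$ and $Y$. Hence
$\Phi(Z,b)$ is irreducible in $L[Z]$, and $\Psi(a,a)\ne0$. Now
$\Phi(Z,b)$ vanishes at $Z=a$ and divides
\[
Q(Z)-Q(b)=Q(Z)-Q(a)=\Phi(Z,a)\Psi(Z,a).
\]
It cannot divide $\Psi(Z,a)$, so it divides $\Phi(Z,a)$. Comparing
leading terms gives $\Phi(Z,a)=\Phi(Z,b)$.

Let $R\in\BF_p[Y]$ be a nonconstant coefficient of $\Phi$. We have shown
that $R(a)=R(b)$, that is, $\Phi$ divides $R(X)-R(Y)$. Since
$\deg R\le\deg\Phi$, these two polynomials agree up to a scalar.
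Subtract a constant from $R$ so that $R(0)=0$.

Every $H\in\BF_p[X]$ with $H(a)=H(b)$ is a polynomial in $R$. Indeed,
$R(X)-R(Y)$ divides $H(X)-H(Y)$, and putting $Y=0$ gives $H=H(0)+RH_1$.
Since $R(a)=R(b)\ne0$, we get $H_1(a)=H_1(b)$, and induction on the
degree applies. In particular $Q=h(R)$ with $h\in\BF_p[z]$. As $Q$ is
noncomposite, $h$ is linear, and so $\Psi$ is constant.
\end{proof}

For such a $Q$, the Cauchy--Schwarz inequality and \eqref{LW} give
\begin{equation}\label{variance}
4\delta(Q)^2\le q\sum_{z\in\BF_q}\Bigl(\mu_Q(z)-\frac1q\Bigr)^2
=\frac{N\bigl(Q(X)-Q(Y)\bigr)}{q^{2m-1}}-1\le Cq^{-1/2},
\end{equation}
where $C$ depends only on $m$ and $\deg Q$.

\begin{proof}[Proof of Proposition~\ref{formula}]
By Lemma~\ref{reduce}, (D1) and \eqref{variance},
\[
\delta(P_{w,q})=\delta(h\circ Q)+O(1/q)=\delta(h)+O(q^{-1/4}).
\]
The second expression in \eqref{delta} gives
$\delta(h)=1-\#h(\BF_q)/q$.
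\end{proof}

\noindent{\bf Step 3. Polynomials in one variable.}

\begin{lemma}\label{wan}
If $h\in\BF_q[z]$ has degree $e\ge1$ and does not permute $\BF_q$, then
$\#h(\BF_q)\le q-(q-1)/e$.
\end{lemma}

\begin{proof}
We may assume that $h(0)=0$. For $j>0$, let $c_j(z)$ be the coefficient
of $T^{q-j}$ in $\prod_{a\in\BF_q}(T-h(az))$. It has degree at most
$je$, is constant on $\BF_q^\times$, and vanishes at $0$. So $c_j=0$
when $je<q-1$. Therefore $\prod_a(T-h(a))-(T^q-T)$ has degree at most
$q-(q-1)/e$. This polynomial vanishes on $h(\BF_q)$, and it is nonzero
because $h$ is not a permutation.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{p-equi} and~\ref{equi}]
We first check that $f_w\bmod p$ is nonconstant. Over
$\BF_p(\lambda)[T]$, take
$x=\left(\begin{smallmatrix}\lambda&T\\0&\lambda^{-1}\end{smallmatrix}\right)$
and let $y$ be its transpose. If $w$ is conjugate to $x^a$ or $y^a$,
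then $\tr w=\lambda^a+\lambda^{-a}$. Otherwise $w$ is conjugate to
$x^{a_1}y^{b_1}\cdots x^{a_r}y^{b_r}$ with nonzero exponents. The
coefficient of $T^{2r}$ in $\tr w$ is then $\prod_i[a_i][b_i]\ne0$,
where $[a]=(\lambda^a-\lambda^{-a})/(\lambda-\lambda^{-1})$.

Suppose that $f_w$ is $p$-noncomposite or $p$-special. Then
Proposition~\ref{formula} applies with an $h$ that permutes every
$\BF_q$; in the first case take $h=z$. So
$\delta(P_{w,q})=O(q^{-1/4})$. By (D3), $P_{w,q}$ is
$C_wq^{-1/8}$-equidistributed for every power $q$ of $p$, with $C_w$
independent of $p$. This proves sufficiency in both theorems.

Suppose that $f_w$ is neither. Write $f_w\bmod p=h\circ Q$ with $\deg Q$
minimal. Then $Q$ is noncomposite, $\deg h\ge2$, and $h$ fails to be
injective on some $\BF_{q_0}$, hence on all its extensions. For
$q=q_0^n$, Proposition~\ref{formula} and Lemma~\ref{wan} give
\[
\delta(P_{w,q})\ge\frac1{\deg h}-O(q^{-1/4}).
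\]
By (D2), $w$ is not $p$-equidistributed, and so it is not
equidistributed.
\end{proof}

\section{An elementary proof of the upper bound}\label{sec:upper}

We applied \eqref{LW} only to $Q(X)-Q(Y)$. When $q>\deg Q$, this
polynomial has a nonsingular zero $(c,c)$ over $\BF_q$: choose $c$ with
$\partial_1Q(c)\ne0$. For smaller $q$ the bound is trivial. So the next
proposition suffices.

\begin{prop}\label{upper}
Let $n\ge2$, and let $F\in\BF_q[Z_1,\dots,Z_n]$ be irreducible of degree
$d$, with a nonsingular zero in $\BF_q^n$. Then \eqref{LW} holds.
\end{prop}

The proof is an instance of Stepanov's method \cite{St}, as developed by
Schmidt \cite{Sc} and Bombieri \cite{Bom}; compare also \cite{SV}. The
passage to plane sections uses Kaltofen's irreducibility test \cite{Ka}.
It is short because no lower bound is wanted.

\begin{proof}
We may assume that $F(0)=0$, that $(\partial F/\partial Z_n)(0)\ne0$,
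and that $q$ is large. Implied constants depend only on $n$ and $d$,
and $x,y$ now denote ordinary variables.

\medskip
\noindent{\bf Step 1. The case $n=2$.}
Let $\cO=\BF_q[x,y]/(F)$, and let $\cO_j$ be the image of the
polynomials of degree at most $j$. Then $\dim\cO_j=dj+O(1)$. Put
$e=\partial F/\partial y$, and call a zero $P=(x_0,y_0)\in\BF_q^2$ of
$F$ \emph{good} if $e(P)\ne0$. At a good point, solving for $y$ maps
$\cO$ to $\BF_q[[x-x_0]]$; let $v_P$ be the order of vanishing. By
B\'ezout's theorem, all but at most $d^2$ zeros are good, and
\begin{equation}\label{bezout}
\sum_{P\text{ good}}v_P(r)\le dj\qquad(0\ne r\in\cO_j).
\end{equation}

Taylor's formula gives, with $F_{ij}\in\cO_d$,
\[
F(x+e^2T,\,y+eS)=e^2\Bigl(S+F_{10}T+
\sum_{i+j\ge2}F_{ij}\,e^{2i+j-2}T^iS^j\Bigr).
\]
Equating the bracket to zero determines recursively a series
$S(T)=\sum_{l\ge1}S_lT^l$, and induction shows that
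$S_l\in\cO_{(2l-1)d}$. So for a polynomial $b$ of degree at most $B$,
\[
b\bigl(x+e^2T,\,y+eS(T)\bigr)=\sum_{j\ge0}b^{(j)}T^j,
\qquad b^{(j)}\in\cO_{B+2dj}.
\]
At a good point $P$, put $\tau=(x^q-x)/e^2$, so that $v_P(\tau)\ge1$.
Both $y^q$ and $y+eS(\tau)$ are roots of $F(x^q,\cdot)$ lifting the
simple root $y_0$. They therefore coincide, and
\begin{equation}\label{frob}
b^q=b(x^q,y^q)=\sum_{j\ge0}b^{(j)}\tau^j .
\end{equation}

Take $A=\lfloor(q-1)/d\rfloor$ and $B=\lfloor\sqrt q\rfloor$. By
Gaussian elimination, choose polynomials $b_i$ of degree at most $B$
that form a basis of $\cO_B$ and have distinct orders $v_0(b_i)$ at the
origin. For $M\le dB$, consider the system
\[
\sum_ia_ib_i^{(j)}=0\quad(0\le j<M),\qquad a_i\in\cO_A .
\]
Over $\BF_q$ it has $\dim\cO_A\dim\cO_B=qdB+O(q)$ unknowns and at most
$M\dim\cO_{A+B+2d^2B}=qM+O(q)$ equations. So it has a nonzero solution
for some $M=dB-O(1)$.

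Put $W=\sum_ia_ib_i^q\in\cO_{A+qB}$. By \eqref{frob}, $v_P(W)\ge M$ at
every good point. Also $W\ne0$: by \eqref{bezout}, $v_0(a_i)\le dA<q$
for $a_i\ne0$, so the nonzero terms of $W$ have distinct orders at the
origin. Applying \eqref{bezout} to $W$ gives
\[
N(F)\le d^2+d(A+qB)/M=q+O(\sqrt q).
\]

\noindent{\bf Step 2. The general case.}
Write $F=F(V,y)$ with $V=(Z_1,\dots,Z_{n-1})$, and let
$\varphi\in\BF_q[[V]]$ satisfy $\varphi(0)=0$ and $F(V,\varphi)=0$. The
substitution $V\mapsto xV$ is an automorphism of
$\BF_q[V,y,x^{\pm1}]$, and $x$ does not divide $F(xV,y)$. Hence
$F(xV,y)$ is irreducible in $\BF_q(V)[x,y]$, of degree $d$. By
B\'ezout's theorem, no nonzero $g\in\BF_q(V)[x,y]$ of degree less than
$d$ satisfies
\[
g\bigl(x,\varphi(xV)\bigr)\equiv0\pmod{x^{d^2}}.
\]
This congruence is a linear system for the coefficients of $g$, whose
entries are polynomials in $V$ of degree less than $d^2$. So some
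maximal minor $\Delta(V)$ is nonzero, and $\deg\Delta\le d^4$.

For $v\in\BF_q^{n-1}$, put $F_v=F(xv,y)$. Then $F_v(0,0)=0$ and
$(\partial F_v/\partial y)(0,0)\ne0$. Some irreducible factor of $F_v$
vanishes at $(x,\varphi(xv))$. If $\Delta(v)\ne0$, this factor has
degree $d$, so $F_v$ is irreducible and Step~1 applies. For the other
$O(q^{n-2})$ values of $v$ we use $N(F_v)\le dq$. Counting the zeros with
$x\ne0$, we obtain
\[
(q-1)N(F)\le\sum_vN(F_v)\le q^n+O(q^{n-1/2}).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The theorems are obtained in full, with an error uniform in $p$. The
rate is weaker than the one found in the course of the proof in
\cite{BK}: we get $\eps(q)=O(q^{-1/8})$, against an explicit
$O(q^{-1/2})$ there.

The argument also gives a criterion for words in $k$ letters, one of the
directions proposed in \cite[Section~6]{BK}. Put
\[
\sigma(\alpha,\beta,\gamma)=
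\begin{pmatrix}1&0\\\alpha&1\end{pmatrix}
\begin{pmatrix}1&\beta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\gamma&1\end{pmatrix}.
\]
This map is injective where $\beta\ne0$, so (D2) shows that
$\sigma^k\colon\BF_q^{3k}\to G_q^k$ has $\delta(\sigma^k)=O(1/q)$. For
$1\ne w\in F_k$, let $\tilde f_w=\tr\circ w\circ\sigma^k$, an integer
polynomial in $3k$ variables. It is nonconstant modulo every prime,
because $\sigma$ is dominant and $F_k$ embeds in $F_2$. By \eqref{class}
and (D1), Lemma~\ref{reduce} holds for $\tilde f_w$. The rest of the
proof is unchanged, so Theorems~\ref{p-equi} and~\ref{equi} hold for $w$
with $\tilde f_w$ in place of $f_w$.

\end{document}
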